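\documentclass[aps,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal Identification of Slow Timescale Dynamics Without the Fast Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many measured signals consist of a rapid oscillation and a slow drift, and it is the law of the drift that one wishes to learn. Sampling once per fast period and applying sparse regression recovers this law to first order in the scale separation $\varepsilon$, provided there is a single period and it is accurately known. In this work we present a method that needs neither the period nor $\varepsilon$ and allows any number of fast frequencies. The data are passed through a low-pass filter that selects its own cutoff, and sparse regression is applied to the output. For analytic systems we prove that the slow vector field is recovered with error $\exp[-(1-o(1))E]$, where $E$ is an explicit function of the frequencies, the sampling step and the noise level. We also prove that no method attains a better exponent, even when given the frequencies. For finely sampled periodic forcing $E$ is of order $1/\varepsilon$ and equals half the exponent of classical averaging. With $n$ frequencies, an accuracy $e^{-\ell}$ needs a sampling rate of order $\ell^{n+1}$ in slow time, however small $\varepsilon$ is.
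\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Planetary orbits, tides and vibrated mechanical systems all combine fast oscillations with a much slower evolution. The slow evolution decides the long-term behavior, while the oscillations often dominate the measurements. When the governing equations are available, averaging produces an autonomous equation for the slow motion \cite{Sanders}. When only a time series is available, this equation has to be learned.

Bramburger, Dylewsky and Kutz \cite{BDK} proposed to estimate the fast period $T$ by sliding-window dynamic mode decomposition \cite{Dylewsky}, record the signal once per period, and fit a map $F$ to these records by the \emph{sparse identification of nonlinear dynamics} (SINDy) algorithm \cite{SINDy}. The slow vector field $G$ is then read off from
\begin{equation}\label{Euler}
F(x)=x+\varepsilon T G(x)+\Oc(\varepsilon^2).
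\end{equation}
This determines $G$ up to an error of order $\varepsilon$, and it requires a single, accurately known period.

In this work we remove the need for the period, reduce the error to an exponentially small one, and show that the resulting exponent is the best possible. In the slow time $\tau=\varepsilon t$, the signal $z\in\R^d$ is generated by
\begin{equation}\label{System}
x'=f(x,\theta),\qquad \theta'=\nu:=\omega/\varepsilon,\qquad z=h(x,\theta),
\end{equation}
where $x\in\R^d$ and $\theta\in(\R/2\pi\Z)^n$. The functions $f,h$ and the frequencies $\nu$ are unknown, and the oscillating part of $h$ need not be small. We are given the samples
\begin{equation}\label{Data}
z_j=z(j\Delta)+e_j,\qquad |e_j|\le\delta .
\end{equation}
Throughout, $|\cdot|$ is the maximum norm, except that $|k|=\sum_i|k_i|$ for $k\in\Z^n$. Let $\sigma$ and $\rho$ be widths of analyticity in the fast phase and in slow time, made precise in Section~\ref{subsec:Field}. Two exponents govern the problem:
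\begin{align}
A&=\min_{k\ne0}\big(\sigma|k|+\rho|k\cdot\nu|\big),\label{A}\\
E&=\min\Big\{\log\frac1\delta,\ \min_{(k,m)\in\Z^{n+1}\setminus\{0\}}\max\Big(\sigma|k|,\ \frac{\sigma|k|+\rho\,|k\cdot\nu+2\pi m/\Delta|}{2}\Big)\Big\}.\label{E}
\end{align}
Taking $m=0$ or $k=0$ shows that $E\le A$ and $E\le\pi\rho/\Delta$. The first exponent comes from averaging theory: the slow variable obeys $y'=G(y)$ up to $\Oc(e^{-A})$. Our main result is that the second is the exponent of identification. Theorem~\ref{thm:Upper} recovers $G$ along the observed trajectory with error $\exp[-(1-o(1))E]$ without using $\nu$, $n$, $\sigma$, $\varepsilon$ or $\delta$. Theorem~\ref{thm:Lower} shows that the worst-case error of every method is at least a constant times $e^{-E}$. Both hold for every frequency vector, sampling step and noise level for which $E$ is large.

Several methods address the same problem. Sampling strategies for multiscale SINDy are developed in \cite{Champion}. Messenger, Burby and Bortz \cite{Messenger} demonstrate numerically that weak-form SINDy finds the leading-order reduced Hamiltonian without knowledge of the period, which in their setting may depend on the state. Kiran \cite{Kiran} combines a moving average with basis pursuit denoising and reports coefficient errors $\Oc(\varepsilon^2)$ at a noise level of that order. The closest exponentially accurate construction is the discrete averaging of Gelfreich and Vieiro \cite{GV}. Like stroboscopic averaging \cite{Calvo}, it uses iterates of the period map, and so presupposes one known period. Kernel averages over fast oscillations appear in \cite{Engquist,Das}, and aliasing limits for system identification in \cite{Zeng}. To our knowledge, neither an exponential guarantee for unknown frequencies nor a matching lower bound was previously available.

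The tools we use are classical. Exponentially accurate averaging is due to Neishtadt \cite{Neishtadt}, with multi-frequency and sharp versions in \cite{Simo,Treschev}. We prove the version we need, using the two-scale formulation of \cite{Crouseilles} and complex-time arguments from the theory of separatrix splitting \cite{Gelfreich,Sauzin}. The filter kernel comes from regularized Shannon sampling \cite{Qian,Schmeisser}, and the cutoff is chosen by Lepski's principle \cite{Lepski}.

Section~\ref{sec:Methods} describes the method and proves its accuracy. Section~\ref{sec:Limits} proves the lower bound. Section~\ref{sec:Applications} applies the results to higher-order slow dynamics, coarse sampling and chaotic slow motion, and Section~\ref{sec:Conclusion} concludes.

\section{Methods}\label{sec:Methods}

The method has two steps: a filter that estimates the slow state and its velocity, and a sparse regression of one on the other. We begin by specifying the vector field that is to be found.

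\subsection{The slow vector field}\label{subsec:Field}

Fix $0<\gamma\le1/2$ and put $S=1+\gamma^{-1/2}$. The filter will use a window of half-width $S\rho$. Fix also $M,r>0$, $\sigma_1>\sigma>0$, $\rho_1>\rho>0$, a set $U\subset\R^d$, and an open set $D\subset\C^d$ invariant under conjugation. Write $U_r$ for the complex $r$-neighborhood of $U$ and $\mean{\cdot}$ for the mean over $\theta$. We assume the following.

\begin{itemize}
\item[(H1)] The functions $f=\sum_kf_k(x)e^{ik\cdot\theta}$ and $h=\sum_kh_k(x)e^{ik\cdot\theta}$ are real for real arguments, their coefficients are holomorphic on $D$, $h_0(x)=x$, and
\[
\sum_ke^{\sigma_1|k|}\big(\sup_D|f_k|+\sup_D|h_k|\big)\le M .
\]
\item[(H2)] For each $y\in U_r$ the solution of $\varphi'=f_0(\varphi)$, $\varphi(0)=y$, is holomorphic on the rectangle $|\Re\tau|\le(S+1)\rho$, $|\Im\tau|\le\rho_1$, and there the polydisc of radius $r$ about $\varphi(\tau)$ lies in $D$.
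\end{itemize}

The condition $h_0(x)=x$ says that the mean of the observable is used as the state coordinate. If $U$ is a compact subset of $D$, then (H2) holds for all small enough $r$ and $\rho_1$, so its role is to fix the value of $\rho$. Constants denoted by $C$ or implied by $\Oc$ depend only on $d,\gamma,M,r,\sigma,\sigma_1,\rho,\rho_1$ unless stated otherwise.

Let $H$ be the convex hull of the points $\pm i\rho_1$ and the rectangle $|\Re\tau|\le(S+1)\rho$, $|\Im\tau|\le\rho$. For $u=\sum_ku_k(\tau)e^{ik\cdot\theta}$, with $u_k$ continuous on $H$ and holomorphic inside, define
\[
\|u\|_p=\sum_ke^{\sigma|k|}m_k^{\,p}\sup_H|u_k|,\qquad m_k=(1+|k\cdot\nu|)^{1/2},\qquad p\in\{-1,0,1\}.
\]
Since $m_{k+j}\le m_km_j$ and $m_{-j}=m_j$, we have $\|gu\|_p\le\|g\|_p\|u\|_1$ for scalar $u$.

\begin{proposition}\label{prop:Field}
Assume \textup{(H1)} and \textup{(H2)}, and let $A$ be sufficiently large. For $y\in U_r$ there is a solution $X_y(\theta,\tau)$ of
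\begin{equation}\label{Transport}
(\partial_\tau+\nu\cdot\partial_\theta)X=f(X,\theta),\qquad\tau\in H,
\end{equation}
holomorphic in $y$ and real for real arguments, such that $\Phi_y=h(X_y,\theta)$ satisfies
\begin{equation}\label{Gauge}
\|\Phi_y\|_0\le2M,\qquad \mean{\Phi_y}|_{\tau=0}=y.
\end{equation}
Define $P(y,\theta)=X_y(\theta,0)$ and $G(y)=\partial_\tau\mean{\Phi_y}|_{\tau=0}$. Then:
\begin{itemize}
\item[(i)] For $x\in U$ and real $\theta$ there is a unique real $y$ with $|y-x|\le r/4$ and $x=P(y,\theta)$.
\item[(ii)] Along a solution of Eq.~\eqref{System} in $U$, this slow variable satisfies $y'=G(y)+\Oc(e^{-A})$.
\item[(iii)] $G=f_0+\Oc(1/A)$. If $f$ does not depend on $\theta$, then $P(y,\theta)=y$ and $G=f$ exactly.
\end{itemize}
\end{proposition}

Thus $G$ is the averaged vector field to all orders, written in the coordinate that equals the mean of the signal over the fast phase.

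\begin{proof}
Each $k\ne0$ has $\sigma|k|\ge A/2$ or $\rho|k\cdot\nu|\ge A/2$, so
\[
\kappa:=\sup_{k\ne0}e^{-(\sigma_1-\sigma)|k|}/m_k\le CA^{-1/2}.
\]
Fix $y$, let $\varphi$ be as in (H2), and put $\Psi=D_y\varphi$. The Cauchy and Gronwall inequalities give $|\Psi^{\pm1}|\le C$ on $H$. With $\tau_k=i\rho_1\operatorname{sgn}(k\cdot\nu)$ and $\operatorname{sgn}0=0$, the formula
\[
(\mathcal Jg)_k(\tau)=\Psi(\tau)\int_{\tau_k}^{\tau}\Psi(s)^{-1}e^{-ik\cdot\nu(\tau-s)}g_k(s)\,ds
\]
defines a right inverse of $\partial_\tau+\nu\cdot\partial_\theta-Df_0(\varphi)$. Integrate along the straight segment. As $H$ has corners at $\pm i\rho_1$, the exponential has modulus at most $e^{-|k\cdot\nu||\tau-s|/C}$. The integral therefore gains a factor $C/m_k^2$, and $\|\mathcal Jg\|_1\le C\|g\|_{-1}$.

If $g$ is holomorphic on $D$ with $|g|\le1$, its Taylor coefficient of multi-index $\alpha$ at $\varphi(\tau)$ is at most $r^{-|\alpha|}$. On the ball $\|u\|_1\le r/(2d)$ we thus have $\|g(\varphi+u)\|_1\le(1-\frac1{2d})^{-d}\le2$, and $u\mapsto g(\varphi+u)$ is Lipschitz with constant $C$. Apply this to each $f_k$ and $h_k$. It gives $\|h(\varphi+u,\theta)\|_0\le2M$, and likewise for $f$. It also shows that $\tilde f=f-f_0$ and $\tilde h=h-h_0$, evaluated at $(\varphi+u,\theta)$, have size and Lipschitz constant at most $C\kappa$ as maps from $\|\cdot\|_1$ to $\|\cdot\|_{-1}$. The remainder $q(u)=f_0(\varphi+u)-f_0(\varphi)-Df_0(\varphi)u$ obeys
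\[
\|q(u)-q(v)\|_1\le C\max(\|u\|_1,\|v\|_1)\,\|u-v\|_1 .
\]
Now consider
\begin{equation}\label{Fixed}
u=\mathcal J\big[\tilde f(\varphi+u,\theta)+q(u)\big]-\Psi(\tau)\,\mean{\tilde h(\varphi+u,\theta)}\big|_{\tau=0}.
\end{equation}
At $u=0$ the right side has norm at most $C_1\kappa$, and on the ball $\|u\|_1\le2C_1\kappa$ its Lipschitz constant is $\Oc(\kappa)$. For large $A$ it is a contraction of this ball. The fixed point is holomorphic in $y$, as a uniform limit of holomorphic iterates, and it is real for real arguments because $\tau_{-k}=\overline{\tau_k}$. Then $X_y=\varphi+u$ solves Eq.~\eqref{Transport}. Since $\tau_0=0$ and $\Psi(0)=I$, we have $\mean u=-\mean{\tilde h(X_y,\theta)}$ at $\tau=0$, which completes Eq.~\eqref{Gauge}.

(i) We have $P-y=\Oc(\kappa)$ on $U_r$, hence $D_yP-I=\Oc(\kappa)$ on $U_{r/2}$. So $y\mapsto x+y-P(y,\theta)$ is a contraction of the real ball $|y-x|\le r/4$.

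(ii) For $y\in U_{r/2}$ the matrix $Z=D_yX_y$ satisfies $\|Z-\Psi\|_1\le C\kappa$, so $\|Z^{-1}\|_1\le C$. Both $Z$ and $\partial_\tau X_y$ solve the linearization of Eq.~\eqref{Transport}. Hence $c=Z^{-1}\partial_\tau X_y$ satisfies $(\partial_\tau+\nu\cdot\partial_\theta)c=0$, that is, $c_k(\tau)=c_k(0)e^{-ik\cdot\nu\tau}$. Cauchy's inequality bounds $\partial_\tau X_y$ on the segment $[-i\rho,i\rho]$, which is interior to $H$. Evaluating each $c_k$ at the appropriate endpoint gives
\begin{equation}\label{cBound}
\sum_ke^{\sigma|k|+\rho|k\cdot\nu|}|c_k(0)|\le C .
\end{equation}
Thus $c(\theta,0)=c_0(0)+\Oc(e^{-A})$. Differentiating Eq.~\eqref{Gauge} in $y$ gives $\mean{D_xh\,Z}=I$ at $\tau=0$, so $G=\mean{D_xh\,Zc}|_{\tau=0}=c_0(0)+\Oc(e^{-A})$. Finally, Eq.~\eqref{Transport} at $\tau=0$ reads
\begin{equation}\label{Conjugacy}
D_yP\,c(\theta,0)+\nu\cdot\partial_\theta P=f(P,\theta),
\end{equation}
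so the substitution $x=P(y,\theta)$ turns Eq.~\eqref{System} into $y'=c(\theta,0)$.

(iii) Since $\mean{\tilde f(\varphi,\theta)}=\mean{\tilde h(\varphi,\theta)}=0$, the means of $\tilde f(X_y,\theta)$, $\tilde h(X_y,\theta)$ and $q(u)$ are all $\Oc(\kappa^2)$ on $H$. By Eq.~\eqref{Fixed}, $\mean{\Phi_y}=\varphi+\Oc(\kappa^2)$, and we differentiate at $\tau=0$. If $\tilde f=0$, the fixed point is $u=0$.
\end{proof}

\subsection{Scale separation using an adaptive filter}\label{subsec:Filter}

For integers $1\le\ell\le\pi\rho/\Delta$ consider the low-pass kernels
\[
K_\ell(s)=\frac{\sin(\ell s/\rho)}{\pi s}\,e^{-\gamma\ell s^2/\rho^2}.
\]
At a given time $\tau$ we compute
\begin{equation}\label{Filter}
W_\ell=(Y_\ell,\rho V_\ell),\qquad (Y_\ell,V_\ell)=\Delta\sum_{|\tau-j\Delta|\le S\rho}\big(K_\ell(\tau-j\Delta)z_j,\ K_\ell'(\tau-j\Delta)z_j\big).
\end{equation}
A small $\ell$ distorts the slow motion, and a large $\ell$ admits the fast one. To choose between them, set
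\[
b_\ell=6(2S+3)(2M+1)\,\ell^2e^{-(1-\gamma)\ell},
\]
and let $\hat\ell$ be the largest $\ell$ such that
\begin{equation}\label{Test}
|W_\ell-W_{\ell'}|\le b_\ell+b_{\ell'}\quad\text{for all }1\le\ell'\le\ell .
\end{equation}
The output is $(Y,V)=(Y_{\hat\ell},V_{\hat\ell})$. Apart from the data and $\Delta$, the only inputs are $\rho$, $M$ and $\gamma$.

\begin{theorem}\label{thm:Upper}
Assume \textup{(H1)} and \textup{(H2)}. There are constants $C$ and $E_*$, independent of $\nu$, $\Delta$ and $\delta$, such that if $E\ge E_*$ then at every time $\tau$ with $x(\tau)\in U$,
\begin{equation}\label{Main}
|Y-y(\tau)|+|V-G(y(\tau))|\le CE^2e^{-(1-\gamma)E}.
\end{equation}
\end{theorem}

The proof rests on an estimate for the individual filters.

\begin{lemma}\label{lem:Filter}
Suppose $z(s)=\sum_ka_k(s)e^{ik\cdot\nu s}$ for $|s-\tau|\le S\rho$. Suppose the $a_k$ are holomorphic near the rectangle $|\Re s-\tau|\le(S+\frac12)\rho$, $|\Im s|\le\rho$, on which $\sum_ke^{\sigma|k|}\sup|a_k|\le2M$. If $E\ge4$, then
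\[
|W_\ell-(a_0(\tau),\rho a_0'(\tau))|\le b_\ell\qquad\text{for all }1\le\ell\le E.
\]
\end{lemma}

\begin{proof}
Rescale time so that $\rho=1$. Then $\ell\le\pi/\Delta$ and $\Delta<1$. Put $Q=\ell^2e^{\gamma\ell}$. From $\sin(\ell s)/s=\int_0^\ell\cos(\xi s)\,d\xi$ we obtain, for $p=0,1$ and $|v|\le1$,
\begin{equation}\label{KBound}
|K_\ell^{(p)}(u+iv)|\le Qe^{\ell|v|-\gamma\ell u^2}.
\end{equation}
Choose $\alpha,\beta\in(\Z+\frac12)\Delta$ so that the sampling times in Eq.~\eqref{Filter} are those in $(\alpha,\beta)$. Both $\tau-\alpha$ and $\beta-\tau$ lie within $\frac12$ of $S$. Let $\Gamma_\pm$ be the polygonal paths $\alpha\to\alpha\pm i\to\beta\pm i\to\beta$, each of length at most $2S+3$. On their vertical sides $\gamma(\Re s-\tau)^2\ge1$.

Consider one term $g(s)=K_\ell^{(p)}(\tau-s)a(s)e^{i\Omega s}$ with $|a|\le1$ and $|\Omega|\le\pi/\Delta$, and let $\Sigma=\Delta\sum_{\alpha<j\Delta<\beta}g(j\Delta)$. Always $|\Sigma|\le(2S+1)Q$. We claim that
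\begin{align}
|\Sigma-a^{(p)}(\tau)|&\le6(2S+3)Q\chi,& \chi&=e^{-\ell},&&\text{if }\Omega=0,\label{Pass}\\
|\Sigma|&\le6(2S+3)Q\chi,& \chi&=\max\{e^{-\ell},e^{\ell-|\Omega|}\},&&\text{if }|\Omega|\ge\ell.\label{Stop}
\end{align}
The residue theorem gives
\[
\Sigma-\int_\alpha^\beta g\,ds=\sum_\pm\int_{\Gamma_\pm}\frac{g(s)\,ds}{e^{\mp2\pi is/\Delta}-1}.
\]
On the vertical sides the denominator has modulus $1+e^{2\pi|\Im s|/\Delta}$. Since $\ell+|\Omega|\le2\pi/\Delta$, the integrand there is at most $Qe^{-\ell}$. On the horizontal sides it is at most $2Qe^{\ell+|\Omega|-2\pi/\Delta}\le2Q\chi$. So the sum and the integral differ by at most $4(2S+3)Q\chi$.

If $|\Omega|\ge\ell$, we move the integral to $\Gamma_{\operatorname{sgn}\Omega}$, where $|g|\le Q\chi$ by Eq.~\eqref{KBound}. This proves Eq.~\eqref{Stop}. If $\Omega=0$, we move the integral to $\Gamma_-$, split the sine into two exponentials, and move the one that decays upward to $\Gamma_+$. Collecting the residue at $s=\tau$,
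\[
\int_\alpha^\beta K_\ell(\tau-s)a(s)\,ds=a(\tau)+\sum_\pm\pm\int_{\Gamma_\pm}\frac{e^{\pm i\ell(s-\tau)-\gamma\ell(s-\tau)^2}}{2\pi i(s-\tau)}\,a(s)\,ds .
\]
This identity may be differentiated in $\tau$ with $\alpha,\beta$ held fixed. On $\Gamma_\pm$ we have $|s-\tau|\ge1$, and the exponential is at most $e^{\gamma\ell-\ell}$. Hence the integrands and their $\tau$-derivatives are at most $Qe^{-\ell}$, which proves Eq.~\eqref{Pass}.

For $k\ne0$, the samples of $e^{ik\cdot\nu s}$ equal those of $e^{i\Omega_ks}$, where $\Omega_k\equiv k\cdot\nu\pmod{2\pi/\Delta}$ and $|\Omega_k|\le\pi/\Delta$. If $\sigma|k|\ge\ell$ we use $|\Sigma|\le(2S+1)Q$. Otherwise $\ell\le E$ forces $\sigma|k|+|\Omega_k|\ge2\ell$, so Eq.~\eqref{Stop} applies with $\chi\le e^{\sigma|k|-\ell}$. In both cases the $k$th term contributes at most
\[
6(2S+3)Qe^{-\ell}\,e^{\sigma|k|}\sup|a_k| .
\]
By Eq.~\eqref{Pass} the same bound holds for the error in the term $k=0$. The noise contributes at most $(2S+1)Q\delta\le(2S+1)Qe^{-\ell}$. Summing gives the bound $b_\ell$.
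\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
Since $A\ge E$, Proposition~\ref{prop:Field} applies. Let $y=y(\tau)$. The function $s\mapsto X_y(\theta(s),s-\tau)$ solves Eq.~\eqref{System} and equals $x(\tau)$ at $s=\tau$, so it is $x(s)$. Hence $z(s)=\Phi_y(\theta(s),s-\tau)$ exactly. By Eq.~\eqref{Gauge}, Lemma~\ref{lem:Filter} applies with $a_0(\tau)=y$ and $a_0'(\tau)=G(y)$.

It follows that $\ell_*=\lfloor E\rfloor$ passes the test \eqref{Test}, so $\hat\ell\ge\ell_*$. As $b_\ell$ decreases for $\ell\ge4$,
\[
|W_{\hat\ell}-(y,\rho G(y))|\le|W_{\hat\ell}-W_{\ell_*}|+b_{\ell_*}\le b_{\hat\ell}+2b_{\ell_*}\le3b_{\ell_*}. \qedhere
\]
\end{proof}

Random noise is covered as well. Suppose the components of the $e_j$ are independent centered Gaussians of variance $\varsigma^2$, and define $E$ using $\delta=w\varsigma\sqrt{\Delta/\rho}$ with $w\ge1$. Each of the $2d$ noise components of $W_\ell$ has standard deviation at most $\varsigma Q\sqrt{(2S+1)\Delta/\rho}$. It therefore exceeds its allowance $6(2S+3)Qe^{-\ell}$ with probability at most $\exp(-w^2e^{2(E-\ell)})$. Summing over $\ell\le E$ shows that Eq.~\eqref{Main} holds at a given $\tau$ with probability at least $1-4de^{-w^2}$.

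\subsection{Sparse identification}\label{subsec:SINDy}

We now compute pairs $(Y^j,V^j)$ at times $\tau^1,\dots,\tau^J$ with $x(\tau^j)\in U$, and write $y^j=y(\tau^j)$. Let $\Theta$ be a row of $C^1$ library functions on $\R^d$. The SINDy algorithm \cite{SINDy} solves $V^j\approx\Theta(Y^j)\Xi$ by least squares, deletes the coefficients smaller than a threshold $\lambda$, and repeats. The following is a one-step recovery statement of the kind studied in \cite{Zhang}.

\begin{corollary}\label{cor:SINDy}
In the setting of Theorem~\ref{thm:Upper}, suppose that $|G(y^j)-\Theta(y^j)\Xi|\le\zeta$ for all $j$. Suppose also that the matrix with rows $J^{-1/2}\Theta(y^j)$ has full column rank, with least singular value at least $s>0$. There is a constant $C'$, depending also on $s$, the library and $|\Xi|$, such that the following holds for large $E$. Put
\[
\eta=C'\big(\zeta+E^2e^{-(1-\gamma)E}\big).
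\]
If $\lambda>\eta$ and every nonzero entry of $\Xi$ exceeds $\lambda+\eta$ in modulus, then SINDy returns exactly the support of $\Xi$, with coefficient error at most $\eta$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Upper}, $V^j-\Theta(Y^j)\Xi$ is bounded by a constant times $\zeta+E^2e^{-(1-\gamma)E}$. For large $E$ the matrix with rows $J^{-1/2}\Theta(Y^j)$ has least singular value at least $s/2$, and so does each of its column submatrices. Hence, for each component of $V$, least squares on any set of columns containing the true support has error at most $\eta$. The first thresholding selects the true support, and the second changes nothing.
\end{proof}

\section{Aliasing and multiscale systems}\label{sec:Limits}

In this section we show that the exponent $E$ cannot be improved. The obstruction is that a fast harmonic with a slowly modulated amplitude can imitate a small feature of the slow motion.

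It is enough to consider systems for which there is no ambiguity in the meaning of $G$. Fix $d\ge2$ and $\sigma,\rho>0$. Let $\mathcal C$ be the class of systems \eqref{System} that are real for real arguments and holomorphic on the tube $|\Im x|<1$, with $f$ independent of $\theta$, $h_0(x)=x$, and
\[
\sup|f|\le1/\rho,\qquad\sum_{k\ne0}e^{\sigma|k|}\sup|h_k|\le1 .
\]
Here $G=f$ by Proposition~\ref{prop:Field}(iii). Take $x(0)=0$ and $\theta(0)=0$, and define the minimax error
\[
\mathcal R=\inf_{\hat V}\ \sup_{\mathcal C,\ |e_j|\le\delta}|\hat V-G(0)|.
\]
The estimator $\hat V$ may be any function of the whole record $(z_j)_{j\in\Z}$ and of $\nu,\Delta,\delta,\sigma,\rho$.

\begin{theorem}\label{thm:Lower}
For all $\nu,\Delta,\delta$ with $E\ge1$ we have $\mathcal R\ge e^{-E-1}/(2\rho)$. Moreover,
\[
\mathcal R=\exp[-(1+o(1))E]\qquad\text{as }E\to\infty,
\]
uniformly in $\nu$, $\Delta$ and $\delta$.
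\end{theorem}

\begin{proof}
Rescale time so that $\rho=1$, and take $d=2$, since further components may be set to zero. Given $1\le\xi\le E+1$, let $\mu=e^{-E-1}/\xi$. The system
\[
f(x)=(1,\ \mu\xi\cos\xi x_1),\qquad h(x,\theta)=x
\]
lies in $\mathcal C$, because $\mu\xi e^{\xi}\le1$. Its noise-free samples are $(j\Delta,\mu\sin\xi j\Delta)$. We choose $\xi$ so that a system with $f=(1,0)$, whose trajectory is $x=(\tau,0)$, produces the same data. There are three cases, according to where the minimum in Eq.~\eqref{E} is attained.

If $E=\log(1/\delta)$, take $\xi=1$, $h=x$ and $e_j=(0,\mu\sin j\Delta)$. This noise is admissible since $\mu\le\delta$.

If the minimum is attained with $k=0$, then $E=\pi/\Delta$. Take $\xi=E$, $h=x$ and no noise, and note that $\sin\xi j\Delta=0$.

Otherwise it is attained at some $(k,m)$ with $k\ne0$. Changing signs if necessary, $\Omega=k\cdot\nu+2\pi m/\Delta\ge0$. Take no noise and
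\[
\xi=1+\min\{\Omega,E\},\qquad h(x,\theta)=x+\big(0,\ \mu\sin[k\cdot\theta+(\xi-\Omega)x_1]\big).
\]
Since $\sigma|k|\le E$ and $\sigma|k|+\Omega\le2E$, we have $\sigma|k|+|\xi-\Omega|\le E+1$. The weighted sum of the oscillating coefficients of $h$ is thus at most $\mu e^{E+1}\le1$, and the system lies in $\mathcal C$. At $\tau=j\Delta$ the argument of the sine is $\xi j\Delta-2\pi mj$, so the data agree.

In each case the two values of $G(0)$ differ by $\mu\xi=e^{-E-1}$. Any estimator misses one of them by at least half this amount.

For the upper bound, fix a small $\gamma>0$. For a system in $\mathcal C$ the solution through $0$ is real for real $\tau$ and has speed at most $1$. It therefore extends to $|\Im\tau|<1$, with $|\Im x(\tau)|\le|\Im\tau|$. By the Cauchy and Gronwall inequalities, (H1) and (H2) hold with $U=\{0\}$, $D$ a bounded part of the tube, $(\sigma_1,\rho_1)=(\sigma,1-\gamma/2)$, widths $((1-\gamma)\sigma,1-\gamma)$, and $M,r$ depending only on $\gamma$ and $d$. These widths give an exponent of at least $(1-\gamma)E$. Theorem~\ref{thm:Upper} yields $\mathcal R\le CE^2e^{-(1-\gamma)^2E}$ for large $E$, and $\gamma$ is arbitrary.
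\end{proof}

Consider one frequency $\nu=2\pi/(\varepsilon T)$ with $\rho\nu\ge\sigma$, no noise, and fine sampling, $2\pi/\Delta\ge\nu(2+\rho\nu/\sigma)$. Every term of Eq.~\eqref{E} with $m\ne0$ is then at least $\rho\nu$, so the minimum occurs at $(k,m)=(1,0)$ and
\begin{equation}\label{Half}
E=\frac A2=\frac\sigma2+\frac{\pi\rho}{\varepsilon T}.
\end{equation}
In the worst case, one trajectory thus determines $G$ only to the square root of the accuracy $e^{-A}$ with which $G$ governs the slow motion.

At the stroboscopic step $\Delta=\varepsilon T$, on the other hand, $E\le\sigma$, and the mean of the signal cannot be recovered as $\varepsilon\to0$. The method of \cite{BDK} avoids this by describing the slow motion at one fixed phase, in the coordinate $h(P(y,0),0)$. That coordinate is sensitive to the period. A uniform rotation sampled with a relative period error $\beta$ turns by $2\pi\beta$ per step, and Eq.~\eqref{Euler} reports a spurious slow rotation of rate $2\pi\beta/(\varepsilon T)$. For oscillations of order one, the period must therefore be known to relative accuracy $o(\varepsilon)$.

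\section{Applications}\label{sec:Applications}

We first relate $G$ to the usual expansion in $\varepsilon$. Suppose that $h=x$, that $f$ does not depend on $\varepsilon$, and that $|k\cdot\omega|\ge c|k|^{-a}$ for all $k\ne0$ and some $c>0$, $a\ge0$. Then $A$ is bounded below by a multiple of $\varepsilon^{-1/(a+1)}$. By Eqs.~\eqref{cBound} and \eqref{Conjugacy}, up to errors smaller than any power of $\varepsilon$ on a fixed complex neighborhood of the real $(y,\theta)$,
\begin{equation}\label{KB}
\omega\cdot\partial_\theta P=\varepsilon\big[f(P,\theta)-D_yP\,G\big],\qquad\mean P=y,\qquad G=\mean{f(P,\theta)}.
\end{equation}
An expansion of $P$ with remainder $\Oc(\varepsilon^j)$ gives one for $G$, and hence one for the right side of the first equation with remainder $\Oc(\varepsilon^{j+1})$. Inverting $\omega\cdot\partial_\theta$ on a smaller neighborhood improves the remainder of $P$ to $\Oc(\varepsilon^{j+1})$. This is the classical Krylov--Bogoliubov recursion \cite{Sanders}. It determines every coefficient in
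\[
G\sim f_0+\varepsilon\sum_{k\ne0}\frac{Df_{-k}\,f_k}{ik\cdot\omega}+\cdots .
\]
If $f$ is polynomial in $x$, so is each coefficient. A polynomial library of sufficient degree then makes $\zeta$ in Corollary~\ref{cor:SINDy} smaller than any prescribed power of $\varepsilon$. The corrections that Eq.~\eqref{Euler} discards can thus be identified, including when $f_0=0$ and they are the whole of the slow dynamics.

As an example, take the forced logistic equation $x'=x(1-x+\sin\theta)$ with $\nu=2\pi/\varepsilon$, which is the benchmark of \cite{BDK}. The averaged solutions in $(0,1)$ have their nearest poles at $\Im\tau=\pm\pi$, so any $\rho<\pi$ is admissible on compact subsets of this interval. Put $q=e^{-\cos\theta/\nu}$, and let $w=\Oc(\varepsilon^2)$ be the periodic solution of $\nu w_\theta+w=q-\mean q$, which has mean zero. Direct substitution shows that
\[
x=\frac{q\,v}{\mean q+wv}\quad\text{solves the forced equation when}\quad v'=v(1-v).
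\]
Since $\mean{qw}=\mean{w^2}=\Oc(\varepsilon^4)$, we have $\mean x=v+\Oc(\varepsilon^4)$. The change of variables to $y=\mean x$ solves Eq.~\eqref{KB}, and therefore
\[
G(y)=y(1-y)+\Oc(\varepsilon^4).
\]
Under the conditions of Corollary~\ref{cor:SINDy}, the logistic coefficients are recovered to $\Oc(\varepsilon^4)$ once $E\ge9\log(1/\varepsilon)$. By comparison, Eq.~\eqref{Euler} applied to the exact period map gives the linear coefficient $(e^\varepsilon-1)/\varepsilon=1+\varepsilon/2+\cdots$.

\subsection{Sampling below the fast frequencies}\label{subsec:Sampling}

Sampling once per period takes of order $1/\varepsilon$ samples per unit of slow time. Equation~\eqref{E} shows that far fewer are enough, provided the step avoids resonances. A random choice achieves this with no knowledge of $\nu$.

\begin{corollary}\label{cor:Sampling}
Let $\ell\ge1$ and $0<p<1$, and suppose that $A\ge2\ell$ and $\delta\le e^{-\ell}$. Draw $2\pi\rho/\Delta$ uniformly from $[N,2N]$, where
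\[
N=6\ell(1+2\ell/\sigma)^n/p .
\]
Then $E\ge\ell$ with probability at least $1-p$. Conversely, for every $\nu$ and every $\Delta\le2\pi\rho$,
\[
E\le\max\{1,n\sigma\}\,(2\pi\rho/\Delta)^{1/(n+1)}.
\]
\end{corollary}

\begin{proof}
Take $\rho=1$ and write $w=2\pi/\Delta\ge6\ell$. The terms of Eq.~\eqref{E} with $k=0$, $m=0$ or $\sigma|k|\ge\ell$ are all at least $\ell$. So $E<\ell$ requires
\[
\big||k\cdot\nu|-mw\big|<2\ell\quad\text{for some }m\ge1\text{ and }0<|k|<\ell/\sigma .
\]
For fixed $k$ and $m$ this excludes an interval of $w$ of length $4\ell/m$. That interval meets $[N,2N]$ only if $mN/2<|k\cdot\nu|<5mN/2$, and the sum of $1/m$ over such $m$ is at most $1+\log5<3$. Each pair $\pm k$ thus fails with probability at most $12\ell/N$. There are at most $\frac12(1+2\ell/\sigma)^n$ pairs, which proves the first claim.

For the converse let $J=\lfloor w^{1/(n+1)}\rfloor$. Two of the $(J+1)^n$ points $k\cdot\nu\bmod w$ with $k\in\{0,\dots,J\}^n$ lie within $w/(J+1)^n\le w^{1/(n+1)}$ of each other. Their difference gives $k\ne0$ and $m$ with $|k|\le nJ$ and $|k\cdot\nu+mw|\le w^{1/(n+1)}$.
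\end{proof}

Each filter window contains at most $2SN/\pi+1$ samples. By Theorem~\ref{thm:Upper}, a number of samples of order $\ell^{n+1}$ therefore gives error $C\ell^2e^{-(1-\gamma)\ell}$ for large $\ell$, uniformly over all frequency vectors with $A\ge2\ell$. The samples may be arbitrarily many fast periods apart. By Theorem~\ref{thm:Lower}, no equispaced scheme reaches this accuracy at a sampling rate of lower order. For the logistic example, $\Oc(\log^2(1/\varepsilon))$ samples per window give the accuracy $\Oc(\varepsilon^4)$ when the noise is negligible.

\subsection{Chaotic slow dynamics}\label{subsec:Chaos}

The chaotic example in \cite{BDK} adds a trigonometric polynomial in the fast phase to a trajectory of Thomas' system \cite{Thomas},
\[
x_i'=\sin x_{i+1}-0.2\,x_i,\qquad i\in\Z/3\Z .
\]
We take the added oscillation to have mean zero, since a constant only translates the state. Hypotheses (H1) and (H2) hold near the attractor for some $\rho>0$, and $G=f$ by Proposition~\ref{prop:Field}(iii). A library containing the coordinates and their sines has $\zeta=0$.

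Suppose the library has full rank on the data, uniformly in $\varepsilon$, and fix $0<\lambda<0.2$. For small $\varepsilon$ and finely sampled exact data, Corollary~\ref{cor:SINDy} and Eq.~\eqref{Half} show that the correct terms are selected, with coefficient error
\[
\Oc\big(\varepsilon^{-2}e^{-(1-\gamma)\pi\rho/(\varepsilon T)}\big).
\]
Equation~\eqref{Euler} instead incurs the error $\frac12\varepsilon T\,Df\,f+\Oc(\varepsilon^2)$ even when the period map is known exactly. Our estimate uses only windows of fixed length, so sensitivity to initial conditions does not affect it. It also holds if the oscillation is of order one or depends on the state, and it holds with the general exponent $E$ for several incommensurate frequencies.

\section{Conclusion}\label{sec:Conclusion}

We have shown that the slow dynamics of an analytic multiscale signal can be identified to exponential accuracy without finding the fast period. The exponent $E$ of Eq.~\eqref{E} accounts for resonance, aliasing and noise together. It is attained, up to a factor arbitrarily close to one, by a filter that is told nothing about the fast frequencies, and it cannot be exceeded by any method that is given them. Sparse regression on the filtered data inherits this accuracy, up to the error with which the library represents the slow vector field.

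The method requires an amplitude bound $M$ and an admissible value of $\rho$, which specifies what is meant by slow. The constants have not been optimized, and no numerical tests are reported here. The fast frequencies are assumed constant, as in \cite{BDK}. When they depend on the slow state, as in \cite{Messenger}, harmonics can drift through the passband, and the optimal exponent in that setting is left open.

\end{document}
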